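\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{example}[definition]{Example}
\newtheorem{examples}[definition]{Examples}
\newtheorem{open_problem}[definition]{Open Problem}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
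\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The Levi property and $\ell^\infty$]
{The Levi property of ordered Banach spaces -- quotients and copies of $\ell^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uck proved that a separable, monotone $\sigma$-complete ordered Banach space
with normal cone has the Levi property, i.e.\ its order bounded increasing
sequences converge in norm. We weaken all three assumptions and answer the open
problems of his article:

(i) If $\ell^\infty$ is not a quotient of an ordered Banach space, then the Levi
property already follows from countable monotone interpolation. For normal cones,
a still weaker splitting property along subsequences suffices.

(ii) An arbitrary ordered Banach space has the Levi property if and only if it is
monotone $\sigma$-complete and $\ell^\infty$ does not embed positively into it.

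(iii) Norm convergence of all increasing nets that have a supremum does not imply
the Levi property, not even in separable spaces in which every order bounded
increasing net has a minimal upper bound.

(iv) Dini's theorem holds for nets if and only if the cone is normal. It holds for
sequences if and only if every sequence that witnesses non-normality has an
$\ell^1$-subsequence.

Examples show that quotients cannot be replaced with subspaces in the splitting
theorem, and that the embedding in~(ii) cannot be chosen bipositive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The Levi property}

Throughout, an \emph{ordered Banach space} is a real Banach space $X$ ordered by a
closed convex cone $X_+$ with $X_+ \cap -X_+ = \{0\}$. The cone need not be
generating. The space has the \emph{Levi property} if each of its order bounded
increasing sequences is norm convergent, and it is \emph{monotone
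$\sigma$-complete} if each such sequence has a supremum. The first property implies
the second one, and $\ell^\infty$ shows that the converse fails.

Among Banach lattices, $\ell^\infty$ is the only obstruction: a $\sigma$-complete
Banach lattice without the Levi property contains $\ell^\infty$ as a sublattice.
This result goes back to Lozanovski\u{\i} and is proved by means of disjoint
sequences, see \cite[Theorem~II.5.14]{Schaefer}. For spaces without lattice
structure, the strongest result in this direction that we know of is due to Gl\"uck
\cite[Theorem~3.1]{Glueck}:
\begin{quote}
\emph{If $X$ is separable, is monotone $\sigma$-complete and has a normal cone,
then $X$ has the Levi property.}
\end{quote}

\subsection*{Contributions}

We show that $\ell^\infty$ remains the only obstruction in general ordered Banach
spaces, and that this is true under assumptions which do not provide any suprema.

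First, our main result (Theorem~\ref{thm:main}) improves Gl\"uck's theorem in each
of its assumptions. Separability is replaced with the absence of a quotient
isomorphic to $\ell^\infty$, suprema are replaced with interpolation between
monotone sequences, and normality is dropped. If one keeps normality, then it even
suffices that order bounded series can be split along some subsequences. In
particular, both parts of \cite[Open Problem~3.2]{Glueck} have a positive answer.

Second, for monotone $\sigma$-complete spaces it suffices to exclude $\ell^\infty$
as a subspace. This gives a characterization of the Levi property that is valid in
all ordered Banach spaces (Theorem~\ref{thm:embedding}). We deduce it from a theorem
about operators (Theorem~\ref{thm:operator}).

Third, we show in Section~\ref{sec:examples} where these results end. One of the
examples gives a negative answer to \cite[Open Problem~2.5]{Glueck}. Hence, in the
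characterization of the Levi property in \cite[Theorem~2.1]{Glueck}, minimal upper
bounds cannot be replaced with suprema.

Fourth, we characterize the spaces in which weakly convergent increasing nets, or
sequences, converge in norm (Theorem~\ref{thm:dini}). This extends
\cite[Theorem~6.3]{Glueck} and answers \cite[Open Problems~6.2 and~6.5]{Glueck}.

A transfinite construction that is needed for one example is postponed to
Appendix~\ref{app:construction}. Several of our arguments have ancestors in the
theory of Boolean algebras and $C(K)$-spaces; we name them where they are used.

\subsection*{Notation and terminology}

Let $\bbN = \{1,2,\dots\}$ and let $\cont$ be the cardinality of the continuum. We
write $\one_A$ for indicator functions, $X'$ for the dual of $X$, $X'_+$ for the set
of positive functionals in $X'$, $B_X$ for the closed unit ball, and $\calL(X;Y)$
for the bounded linear operators. Unless stated otherwise, $\ell^\infty$ carries the
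pointwise order. A linear map $T$ is \emph{bipositive} if $Tx \ge 0$ is equivalent
to $x \ge 0$. For a family $(z_n)_{n \in A}$ in $X_+$ and $v \in X$, the notation
\[
  \sum_{n \in A} z_n \preceq v
\]
means that $\sum_{n \in F} z_n \le v$ for all finite $F \subseteq A$. It implies
$v \ge 0$, but no convergence.

The cone $X_+$ is \emph{normal} if, for some $C$, the inequalities $0 \le x \le y$
imply $\norm{x} \le C\norm{y}$. We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:intervals}
The cone is normal if and only if all order intervals are norm bounded
\cite[Theorem~2.40]{AliprantisTourky}.

\item\label{F:krein}
If the cone is normal, there is $C$ such that each $f \in X'$ is the difference of
two elements of $X'_+$ of norm at most $C\norm{f}$
(\cite[Theorem~4.5]{KLS} and \cite[Proposition~1.1.2]{BattyRobinson}). Hence, if
$z_n \in X_+$ and $\inf_n \norm{z_n} > 0$, there is a bounded sequence $(f_n)$ in
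$X'_+$ with $f_n(z_n) = 1$ for all $n$.

\item\label{F:rosenthal}
\emph{Rosenthal's lemma} (\cite{Rosenthal70}, \cite[Lemma~I.4.1]{DiestelUhl}). If
$(h_{ij})_{i,j \in \bbN}$ is a real matrix with
$\sup_i \sum_j \modulus{h_{ij}} < \infty$ and $\varepsilon > 0$, there is an
infinite set $N \subseteq \bbN$ such that
$\sum_{j \in N \setminus \{i\}} \modulus{h_{ij}} \le \varepsilon$ for all $i \in N$.

\item\label{F:ad}
There is a family of $\cont$ infinite subsets of $\bbN$ which is \emph{almost
disjoint}, i.e.\ any two of its members have finite intersection.
\end{enumerate}

\section{A theorem on spaces without $\ell^\infty$-quotients}
\label{sec:main}

For Boolean algebras, many consequences of $\sigma$-completeness persist under
separation properties. Koszmider and Shelah \cite{KoszmiderShelah} considered
infinite algebras in which, for every disjoint sequence, some element dominates
infinitely many terms and is disjoint from infinitely many others. They showed that
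the space of continuous functions on the Stone space then has $\ell^\infty$ as a
quotient; see \cite[Section~7]{KoszmiderSilber} for more general $C(K)$-spaces.
Part~(b) of the following definition is a counterpart of their condition that does
not refer to disjointness. Part~(a) is standard, see e.g.\
\cite[Section~2.3]{GonzalezKania}.

\begin{definition}
Let $X$ be an ordered Banach space.
\begin{enumerate}[label=(\alph*)]
\item
$X$ has the \emph{(countable) monotone interpolation property} if, whenever $(x_n)$
is increasing, $(y_n)$ is decreasing and $x_n \le y_n$ for all $n$, there is
$w \in X$ with $x_n \le w \le y_n$ for all $n$.

\item
$X$ has the \emph{splitting property} if, whenever $z_n \in X_+$ and
$\sum_{n \in \bbN} z_n \preceq v$, there are $w \in X$ and infinite sets
$A,B \subseteq \bbN$ such that
\begin{equation}
  \label{eq:split}
  \sum_{n \in A} z_n \preceq w
  \qquad\text{and}\qquad
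  \sum_{n \in B} z_n \preceq v-w .
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:main}
Let $X$ be an ordered Banach space and consider the following assertions:
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{main:levi} $X$ has the Levi property.
\item\label{main:sup} $X$ is monotone $\sigma$-complete.
\item\label{main:int} $X$ has the monotone interpolation property.
\item\label{main:split} $X_+$ is normal and $X$ has the splitting property.
\end{enumerate}
Each assertion implies the next one. If~\ref{main:split} holds and~\ref{main:levi}
fails, then there are a positive operator $Q \in \calL(X;\ell^\infty)$ and an order
interval in $X$ whose image under $Q$ contains $B_{\ell^\infty}$.

In particular, \ref{main:levi}--\ref{main:split} are equivalent if $X$ has no
quotient isomorphic to $\ell^\infty$.
\end{theorem}

We comment on the scope of the theorem before proving it.

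\begin{remarks}
\begin{enumerate}[label=(\alph*)]
\item
The four assertions are equivalent whenever every order interval has density
character less than $\cont$, and thus in all separable spaces. They are also
equivalent if $X$ is weakly compactly generated, since this property passes to
quotients and fails for $\ell^\infty$. The same holds if $X$ contains no copy of
$\ell^1(\cont)$, since $\ell^\infty$ contains such a copy and it can be lifted
through any quotient map.

\item
In general, none of the three implications can be reversed. The space $\ell^\infty$
satisfies~\ref{main:sup} but not~\ref{main:levi}. For compact $K$, the space $C(K)$
satisfies~\ref{main:int} if and only if $K$ is an $F$-space \cite{Seever}; so
$\ell^\infty/c_0$ satisfies~\ref{main:int}, while it does not
satisfy~\ref{main:sup}. The space in Example~\ref{exa:no-copy}
satisfies~\ref{main:split} but not~\ref{main:int}.

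\item
Normality follows from~\ref{main:int} by the standard closed graph argument for
relatively uniformly complete spaces, for which we claim no novelty. A recent
account of completeness notions in ordered vector spaces is given in
\cite[Section~2]{IceCream}. The substance of the theorem is the construction of
$Q$. Step~1 of this construction is in the spirit of James' distortion argument
\cite{James}, and Step~3 adapts the method by which independent families are
obtained in \cite{KoszmiderShelah}.
\end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
``\ref{main:levi} $\Rightarrow$ \ref{main:sup} $\Rightarrow$ \ref{main:int}''
Since $X_+$ is closed, the limit of an increasing sequence is its supremum. In the
definition of monotone interpolation every $y_m$ is an upper bound of $(x_n)$, so
one can take $w = \sup_n x_n$.

``\ref{main:int} $\Rightarrow$ \ref{main:split}''
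Let $\sum_{n \in \bbN} z_n \preceq v$ and let $A,B \subseteq \bbN$ be disjoint.
Interpolating between the sequences $\big(\sum_{A \ni n \le k} z_n\big)_k$ and
$\big(v - \sum_{B \ni n \le k} z_n\big)_k$ gives a vector $w$ that
satisfies~\eqref{eq:split}. For later use we note that $A$ and $B$ can be
prescribed here.

To prove normality, fix $u \in X_+$. As $X_+$ is closed and pointed, $[-u,u]$ is the
closed unit ball of a norm $\norm{\cdot}_u$ on $X_u := \bigcup_n n[-u,u]$. If
$\norm{x_{n+1}-x_n}_u \le 2^{-n}$ for all $n$, then $(x_n - 2^{1-n}u)$ increases and
$(x_n + 2^{1-n}u)$ decreases. A vector $w$ between these sequences satisfies
$\norm{w-x_n}_u \le 2^{1-n}$. So $X_u$ is complete. If $x_n \to 0$ in $X_u$ and
$x_n \to x$ in $X$, then $\pm x \le \varepsilon u$ for all $\varepsilon > 0$, so
$x = 0$. By the closed graph theorem the inclusion $X_u \to X$ is bounded. Hence
$[-u,u]$ is norm bounded, and~\ref{F:intervals} applies.

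\smallskip
Now assume that~\ref{main:split} holds and~\ref{main:levi} fails. Consecutive
differences in a suitable subsequence of a non-convergent order bounded increasing
sequence give vectors $z_n \in X_+$ with $\inf_n \norm{z_n} > 0$ and
$\sum_{n \in \bbN} z_n \preceq v_0$ for some $v_0$. By~\ref{F:krein} there is a
bounded sequence $(f_n)$ in $X'_+$ with $f_n(z_n) = 1$.

\smallskip
\emph{Step~1:} We choose an almost optimal upper bound. Put
\[
  \rho := \inf \Big\{ \sup_{n \in A} f_n(v) \;\Big|\;
  A \subseteq \bbN \text{ infinite},\ v \in X,\ \sum_{n \in A} z_n \preceq v \Big\}.
\]
Then $1 \le \rho < \infty$. So there are an infinite set $A_\emptyset$ and a vector
$u$ such that $\sum_{n \in A_\emptyset} z_n \preceq u$ and
$r := \sup_{n \in A_\emptyset} f_n(u) < \frac65 \rho$. Let $K$ be the weak* closure
of $\{f_n/r \mid n \in A_\emptyset\}$. This is a weak* compact subset of $X'_+$, and
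$f(u) \le 1$ for all $f \in K$. Since $\rho/r > \frac56$, the definition of $\rho$
gives:
\begin{itemize}
\item[$(*)$]
If $A \subseteq A_\emptyset$ is infinite and $\sum_{n \in A} z_n \preceq v$, then
$f(v) \ge \frac56$ for some $f \in K$.
\end{itemize}

\smallskip
\emph{Step~2:} We construct a vector measure on the Cantor space
$\Delta := \{0,1\}^{\bbN}$.

Start with $u_\emptyset := u$ and apply the splitting property recursively. For all
finite $0$-$1$-words $s$ we obtain vectors $u_s \in X_+$ and infinite sets $A_s$
such that
\[
  u_s = u_{s0} + u_{s1},
  \qquad A_{s0}, A_{s1} \subseteq A_s,
  \qquad \sum_{n \in A_s} z_n \preceq u_s .
\]
By the first equality there is a finitely additive map $m$ from the clopen subsets
of $\Delta$ to $X_+$ that assigns $u_s$ to the cylinder of all sequences starting
with $s$. It is monotone and $m(\Delta) = u$. Every non-empty clopen set contains a
cylinder, so $(*)$ yields:
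\begin{itemize}
\item[$(**)$]
If $U \subseteq \Delta$ is clopen and non-empty, then $f(m(U)) \ge \frac56$ for some
$f \in K$.
\end{itemize}

\smallskip
\emph{Step~3:} We claim that there are vectors $w_E \in [0,u]$ for
$E \subseteq \bbN$ and functionals $g_k \in K$ for $k \in \bbN$ such that
\begin{equation}
  \label{eq:approx}
  \modulus{g_k(w_E) - \one_E(k)} \le \tfrac16
  \qquad \text{for all } k \in \bbN \text{ and } E \subseteq \bbN .
\end{equation}

By~\ref{F:ad} there is an almost disjoint family $(D_E)_{E \subseteq \bbN}$ of
infinite subsets of $\bbN$, indexed by the power set of $\bbN$. For $n \in D_E$
consider the clopen set
\[
  U_{E,n} := \{ t \in \Delta \mid t_n = 1 \text{ and } t_j = 0
  \text{ for all } j \in D_E \text{ with } j < n \}.
\]
For fixed $E$ these sets are pairwise disjoint, so
$\sum_{n \in D_E} m(U_{E,n}) \preceq u$. The splitting property gives
$w_E \in [0,u]$ and infinite sets $D_E^1, D_E^0 \subseteq D_E$ with
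\[
  m(U_{E,n}) \le w_E \quad (n \in D_E^1),
  \qquad
  m(U_{E,n}) \le u - w_E \quad (n \in D_E^0).
\]

Fix $k$. As $K$ is weak* compact, it suffices to satisfy~\eqref{eq:approx} for
finitely many distinct sets $E_1, \dots, E_l$. Let $\sigma_i := \one_{E_i}(k)$. By
almost disjointness we can pick
$n_i \in D_{E_i}^{\sigma_i} \setminus \bigcup_{j \ne i} D_{E_j}$. The clopen set
$U := \bigcap_{i=1}^l U_{E_i,n_i}$ contains the point $\one_{\{n_1,\dots,n_l\}}$. So
by $(**)$ there is $f \in K$ with $f(m(U)) \ge \frac56$. If $\sigma_i = 1$, then
$m(U) \le w_{E_i} \le u$ and thus $\frac56 \le f(w_{E_i}) \le 1$. If $\sigma_i = 0$,
then $0 \le w_{E_i} \le u - m(U)$ and thus $0 \le f(w_{E_i}) \le \frac16$. This
proves the claim.

\smallskip
\emph{Step~4:} We define $Q$ by $Qx := (g_k(x))_{k \in \bbN}$.

This operator is positive and bounded. For all $E,F \subseteq \bbN$ we have
$w_E - w_F \in [-u,u]$ and, by~\eqref{eq:approx},
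\[
  \norm{Q(w_E - w_F) - (\one_E - \one_F)} \le \tfrac13 .
\]
The convex hull of the vectors $\one_E - \one_F$ is norm dense in
$B_{\ell^\infty}$. So for every $a \in B_{\ell^\infty}$ there is $x_0 \in [-u,u]$
with $\norm{a - Qx_0} \le \frac12$. Apply this to $2(a - Qx_0)$ and iterate. This
gives $x_j \in [-u,u]$ with $a = \sum_{j \ge 0} 2^{-j} Q x_j$. Since $[-u,u]$ is
bounded, closed and convex, the series $\sum_{j \ge 0} 2^{-j}x_j$ converges to some
$x \in [-2u,2u]$, and $Qx = a$. Thus $Q[-2u,2u] \supseteq B_{\ell^\infty}$. In
particular, $Q$ is surjective.
\end{proof}

\section{Positive copies of $\ell^\infty$}
\label{sec:copies}

When suprema are available, one can find $\ell^\infty$ inside the space. The
following is the analogue of the lattice theorem quoted in the introduction.

\begin{theorem}
\label{thm:embedding}
For every ordered Banach space $X$ the following are equivalent:
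\begin{enumerate}[label=\upshape(\roman*)]
\item $X$ has the Levi property.
\item $X$ is monotone $\sigma$-complete and there is no positive isomorphic
embedding $\ell^\infty \to X$.
\end{enumerate}
More precisely, if $X$ is monotone $\sigma$-complete and fails the Levi property,
then for each $\varepsilon \in (0,1)$ there are positive operators
$T \in \calL(\ell^\infty;X)$ and $Q \in \calL(X;\ell^\infty)$ with
$\norm{QT - \id} \le \varepsilon$.
\end{theorem}

We prove a version for operators. For $X = \ell^\infty$, its part~(b) amounts to a
theorem of Rosenthal \cite{Rosenthal70}, whose use of~\ref{F:rosenthal} we follow.
Infinite sums are formed by means of suprema, as in the proof of
\cite[Theorem~3.1]{Glueck}.

\begin{theorem}
\label{thm:operator}
Let $X$ be an ordered Banach space with the monotone interpolation property, let $Y$
be a Banach space and $S \in \calL(X;Y)$. Assume that $S$ maps some order bounded
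increasing sequence to a sequence that is not norm convergent. Then for each
$\varepsilon \in (0,1)$ there is $R \in \calL(Y;\ell^\infty)$ with the following
properties:
\begin{enumerate}[label=\upshape(\alph*)]
\item The image of some order interval under $RS$ contains $B_{\ell^\infty}$.
\item If $X$ is monotone $\sigma$-complete, there is a positive
$T \in \calL(\ell^\infty;X)$ with $\norm{RST - \id} \le \varepsilon$.
\end{enumerate}
If $Y$ is an ordered Banach space with normal cone and $S$ is positive, then $R$ can
be chosen positive.
\end{theorem}

The proof rests on the next lemma, which plays the role of Drewnowski's subsequence
lemma for finitely additive measures \cite{Drewnowski}.

\begin{lemma}
\label{lem:subseries}
Let $X$ have the monotone interpolation property, let $z_n \in X_+$ satisfy
$\sum_{n \in \bbN} z_n \preceq u$, and let $(f_i)$ be a sequence in $X'$. There is
an infinite set $M \subseteq \bbN$ such that for every $a \in [0,1]^M$ some
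$x_a \in [0,u]$ satisfies
\[
  f_i(x_a) = \sum_{n \in M} a_n f_i(z_n) \qquad \text{for all } i \in \bbN .
\]
If the partial sums of $\sum_{n \in M} a_n z_n$ have a supremum, one can take $x_a$
to be this supremum.
\end{lemma}

\begin{proof}
The cone is normal by Theorem~\ref{thm:main}, so $f_i = g_i - h_i$ with
$g_i,h_i \in X'_+$. The positive functional
$\varphi := \sum_i 2^{-i} (g_i+h_i)/(1+\norm{g_i+h_i})$ satisfies
$\modulus{f_i(x)} \le C_i \varphi(x)$ for all $x \in X_+$, with constants $C_i$.

Set $A_1 := \bbN$ and $v_1 := u$. Suppose that $A_k$ is infinite and
$\sum_{n \in A_k} z_n \preceq v_k$. Let $n_k := \min A_k$ and partition
$A_k \setminus \{n_k\}$ into infinite sets $A'$ and $A''$. As noted in the proof of
Theorem~\ref{thm:main}, we can write $v_k - z_{n_k} = v' + v''$ with
$\sum_{n \in A'} z_n \preceq v'$ and $\sum_{n \in A''} z_n \preceq v''$. Among the
pairs $(A',v')$ and $(A'',v'')$, let $(A_{k+1},v_{k+1})$ be one for which the value
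of $\varphi$ is smallest. Then $n_1 < n_2 < \dots$ and
\[
  z_{n_k} + v_{k+1} \le v_k,
  \qquad
  \varphi(v_k) \le 2^{1-k} \varphi(u)
  \qquad \text{for all } k.
\]

Let $M := \{n_k \mid k \in \bbN\}$ and $a \in [0,1]^M$. The sequence
$s_k := \sum_{j<k} a_{n_j} z_{n_j}$ increases from $0$, and by the first inequality
$(s_k + v_k)$ decreases from $u$. Choose $x_a$ with $s_k \le x_a \le s_k + v_k$ for
all $k$; the supremum of $(s_k)$, if it exists, is such a vector. Then
$\modulus{f_i(x_a - s_k)} \le C_i \varphi(v_k) \to 0$ as $k \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Taking differences along a subsequence, we find $z_n \in X_+$ and $u$ with
$\sum_{n \in \bbN} z_n \preceq u$ and $\inf_n \norm{Sz_n} > 0$. Choose a bounded
sequence $(y'_n)$ in $Y'$ with $y'_n(Sz_n) = 1$. In the situation of the last
sentence of the theorem, choose it in $Y'_+$ by~\ref{F:krein}. Put
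$f_i := y'_i \circ S$ and $h_{ij} := f_i(z_j)$, so that $h_{ii} = 1$.

All finite sums $\sum_j \pm z_j$ lie in $[-u,u]$, which is norm bounded by
Theorem~\ref{thm:main}. Hence $\sup_i \sum_j \modulus{h_{ij}} < \infty$. Let $M$ be
given by Lemma~\ref{lem:subseries}. By~\ref{F:rosenthal} there is an infinite set
$N \subseteq M$ such that the matrix $(h_{ij})_{i,j \in N}$ defines an operator $H$
on $\ell^\infty(N)$ with $\norm{H - \id} \le \varepsilon$. We identify
$\ell^\infty(N)$ with $\ell^\infty$ and set $Ry := (y'_i(y))_{i \in N}$. For
$a \in [0,1]^N$, extended by $0$ to $M$, the lemma says that
\begin{equation}
  \label{eq:matrix}
  RSx_a = Ha .
\end{equation}

(a) Applying~\eqref{eq:matrix} to positive and negative parts gives
$RS[-u,u] \supseteq H B_{\ell^\infty}$. The latter set contains
$(1-\varepsilon)B_{\ell^\infty}$ by the Neumann series. It remains to rescale $u$.

(b) For $0 \le a \in \ell^\infty(N)$ put
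$Ta := \sup_k \sum_{N \ni n \le k} a_n z_n \in [0, \norm{a}u]$. This map is
positively homogeneous. It is also additive: if $(s_k)$ and $(s'_k)$ are increasing
and have suprema, then every upper bound of $(s_k + s'_k)$ dominates $s_j + s'_k$
for all $j,k$, and hence dominates the sum of the two suprema. So $T$ extends to a
positive linear map on $\ell^\infty(N)$. It maps the unit ball into $[-u,u]$ and is
therefore bounded. In~\eqref{eq:matrix} we may take $x_a = Ta$, so $RST = H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
If $T \colon \ell^\infty \to X$ is a positive isomorphic embedding, then the
sequence $(T\one_{\{1,\dots,n\}})$ is increasing, bounded above by $T\one$, and not
Cauchy. So (i) implies~(ii). The last assertion is Theorem~\ref{thm:operator} for
$S = \id_X$; recall that $X_+$ is normal by Theorem~\ref{thm:main}. As $QT$ is
invertible, $T$ is an isomorphic embedding. So (ii) implies~(i).
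\end{proof}

We can now name the exact class of Banach spaces that can take the place of the
separable ones in \cite[Theorem~3.1]{Glueck}.

\begin{corollary}
A real Banach space $X$ contains no isomorphic copy of $\ell^\infty$ if and only if
every closed cone that makes $X$ monotone $\sigma$-complete gives $X$ the Levi
property.
\end{corollary}

\begin{proof}
One implication follows from Theorem~\ref{thm:embedding}. Conversely, let
$J \colon \ell^\infty \to X$ be an isomorphic embedding and order $X$ by the normal
cone $J\ell^\infty_+$. An increasing sequence $(x_n)$ and all its upper bounds lie
in $x_1 + J\ell^\infty$. So $X$ is monotone $\sigma$-complete, and it fails the Levi
property.
\end{proof}

Theorem~\ref{thm:operator}(a) is also of use in spaces that fail the Levi property.
Recall that a Banach space is a \emph{Grothendieck space} if weak* null sequences in
its dual are weakly null. Polyrakis and Xanthos \cite{PolyrakisXanthos} derived this
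property from countable interpolation for spaces with an order unit and a normal
cone; see \cite[Proposition~1.2]{Kania} for $C^*$-algebras. Their theorem uses
interpolation between sequences that need not be monotone, which fails even for
$2 \times 2$ matrices \cite[Section~2.3]{GonzalezKania}. For $C^*$-algebras,
monotone sequences suffice.

\begin{corollary}
Let $\mathfrak{A}$ be a unital $C^*$-algebra whose self-adjoint part has the
monotone interpolation property. Then every bounded operator $S$ from
$\mathfrak{A}$ to a Banach space that, as a real space, has no quotient isomorphic
to $\ell^\infty$ is weakly compact. In particular, $\mathfrak{A}$ is a Grothendieck
space.
\end{corollary}

\begin{proof}
By Pfitzner's theorem \cite[Theorem~1]{Pfitzner}, a bounded subset of
$\mathfrak{A}'$ is relatively weakly compact if every sequence $(x_n)$ of pairwise
orthogonal self-adjoint contractions tends to $0$ uniformly on it. For such a
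sequence, the partial sums of $\sum_n x_n^+$ and $\sum_n x_n^-$ are increasing and
dominated by the unit. By Theorem~\ref{thm:operator}(a) their images under $S$
converge, so $Sx_n \to 0$. Thus the adjoint of $S$, and hence $S$, is weakly
compact. Applied to operators into $c_0$, this gives the Grothendieck property.
\end{proof}

\section{Sharpness of the results}
\label{sec:examples}

In view of the lattice case one might hope for a bipositive embedding in
Theorem~\ref{thm:embedding}. In view of \cite[Theorem~2.1]{Glueck} one might hope
that minimal upper bounds can replace suprema in Theorem~\ref{thm:main}. A single
cone refutes both. It combines the pointwise order with an ice cream cone; see
\cite{IceCream} for ice cream cones as a source of counterexamples.

Let $\Omega := \bbN \cup \{\infty\}$ be the one-point compactification of $\bbN$,
and let $\mu$ be the probability measure with $\mu(\{n\}) = 4^{-n}$ and
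$\mu(\{\infty\}) = \frac23$. On the space $Z := \ell^\infty(\Omega)$ with the sup
norm, define
\[
  q(x) := \inf_{\omega \in \Omega} x(\omega) - \tfrac12 \norm{x}_{L^2(\mu)},
  \qquad
  Z_+ := \{x \in Z \mid q(x) \ge 0\}.
\]
The function $q$ is continuous, positively homogeneous and superadditive. Hence
$Z_+$ is a closed cone, and it is normal since it consists of non-negative
functions. In the next two examples, $\le$ denotes the order induced by $Z_+$. We
have $q(\one) = \frac12$ and $q(x) \ge -\frac32\norm{x}$. So $\one$ is an interior
point of $Z_+$ and $x \le 3\norm{x}\one$ for all $x$. Strict convexity of $L^2(\mu)$
gives
\begin{equation}
  \label{eq:strict}
  q(x+y) > 0 \qquad \text{for all linearly independent } x,y \in Z_+ .
\end{equation}

\begin{example}
\label{exa:Z}
Every increasing net in $Z$ that is bounded above has a supremum, namely its
pointwise limit. The space $Z$ fails the Levi property, but there is no bipositive
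linear map $\bbR^3 \to Z$, where $\bbR^3$ has the standard order. In particular, $T$
in Theorem~\ref{thm:embedding} cannot be chosen bipositive, and one cannot take
$\varepsilon = 0$ there.
\end{example}

\begin{proof}
Such a net is pointwise increasing and eventually norm bounded, so it has a
pointwise limit $f \in Z$. As $\Omega$ is countable, the $L^2(\mu)$-norm is
continuous for pointwise convergence on bounded subsets of $Z$. So $Z_+$ is closed
under pointwise limits of bounded nets, which implies that $f$ is the supremum.

The vectors $z_n := \one_{\{n\}} + 2^{-n}\one$ satisfy
$q(z_n) \ge -2^{-n-1} + 2^{-n-1} = 0$ and $\norm{z_n} \ge 1$. Their partial sums
have norm at most $2$ and are thus dominated by $6 \cdot \one$. So the Levi property
fails.

A bipositive map $T \colon \bbR^3 \to Z$ would be injective, so
$q(Te_1 + Te_2) > 0$ by~\eqref{eq:strict}. Then $T(e_1 + e_2 - \delta e_3) \ge 0$
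for small $\delta > 0$, a contradiction. Finally, if $Q$ and $T$ are positive and
$QT = \id$, then $T$ is bipositive.
\end{proof}

\begin{example}
\label{exa:minimal}
Endow $X := C(\Omega)$ with the cone $X \cap Z_+$. This space is separable, and its
cone is normal and has non-empty interior. Moreover:
\begin{enumerate}[label=(\alph*)]
\item Every increasing net that has a supremum in $X$ converges to it in norm.
\item Every upper bound of an increasing net dominates a minimal upper bound.
\item $X$ fails the Levi property.
\end{enumerate}
By~(a) and~(c), the answer to \cite[Open Problem~2.5]{Glueck} is negative.
\end{example}

\begin{proof}
Assertion~(c) holds since $\one$ and the vectors $z_n$ from the previous proof
belong to $X$. Consider an increasing net in $X$ that is bounded above, and let $f$
be its supremum in $Z$. If $f \in X$, the classical Dini theorem on $\Omega$ shows
that the net converges to $f$ in norm, and (a) and~(b) hold for this net.

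Now let $f \notin X$. The upper bounds of the net in $X$ are those $g \in X$ for
which $q(g-f) \ge 0$. We claim that $g$ is a minimal upper bound if $q(g-f) = 0$.
Otherwise there is $h \in X \setminus \{g\}$ with $f \le h \le g$. The positive
vectors $g-h \in X \setminus \{0\}$ and $h-f \notin X$ are linearly independent, so
$q(g-f) > 0$ by~\eqref{eq:strict}. This proves the claim.

For $y \in X$, the continuous function $\psi(t) := q(y + t\one - f)$ satisfies
$\psi(t) - \psi(s) \ge \frac12(t-s)$ for $t \ge s$. So it has a unique zero $t_y$,
and $g_y := y + t_y\one$ is a minimal upper bound. If $y$ is an upper bound, then
$t_y \le 0$, which proves~(b). If $y$ is not constant, then $g_y \ne g_0$. So the
net has two different minimal upper bounds and therefore no supremum in $X$. This
proves~(a).
\end{proof}

Next we show that normality cannot be omitted from
Theorem~\ref{thm:main}\ref{main:split}.

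\begin{example}
Put $p(y) := (\sum_k 4^{-k} y_k^2)^{1/2}$ for $y \in \ell^2$ and order the separable
Hilbert space $\bbR \oplus \ell^2$ by the cone $\{(t,y) \mid t \ge p(y)\}$. This
space has the splitting property, but not the Levi property.
\end{example}

\begin{proof}
Let $e := (1,0)$. Since $0 \le (1,2^k e_k) \le 2e$ for all $k$, the cone is not
normal, so the Levi property fails. Let $z_n = (t_n,y_n) \ge 0$ and
$\sum_{n \in \bbN} z_n \preceq v = (t,y)$. It suffices to show that
$\sum_{n \ge n_0} z_n \preceq v/2$ for some $n_0$. If $t > p(y)$, this follows from
$z_n \le 2t_n e$, $\sum_n t_n \le t$ and $v \ge (t-p(y))e$. If $t = p(y)$, strict
convexity of $p$ gives $[0,v] = \{\lambda v \mid 0 \le \lambda \le 1\}$. So we can
write $z_n = \lambda_n v$ with $\lambda_n \ge 0$ and $\sum_n \lambda_n \le 1$, and
the assertion follows again.
\end{proof}

Finally, the quotient in Theorem~\ref{thm:main} cannot be replaced with a subspace.
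The following example is constructed in Appendix~\ref{app:construction}.

\begin{example}
\label{exa:no-copy}
There is a closed subspace $X$ of $\ell^\infty$ which contains the space $c$ of
convergent sequences and contains no isomorphic copy of $\ell^\infty$, and which has
the splitting property for the pointwise order. Its cone is normal, and it has
neither the monotone interpolation property nor the Levi property.
\end{example}

For monotone interpolation the same phenomenon occurs at least consistently.
Avil\'es and Koszmider \cite{AvilesKoszmider} showed it to be consistent with ZFC
that, for some infinite compact $F$-space $K$, the space $C(K)$ contains no copy of
$\ell^\infty$. This space has the monotone interpolation property \cite{Seever} and
fails the Levi property.

\begin{open_problem}
Can one construct in ZFC an ordered Banach space with the monotone interpolation
property that fails the Levi property and contains no copy of $\ell^\infty$?
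\end{open_problem}

\section{When does Dini's theorem hold?}
\label{sec:dini}

If the cone is normal, weakly convergent increasing nets converge in norm. This is a
classical form of Dini's theorem, see e.g.\ \cite[Corollary~4.2]{Glueck}. The
converse is proved in \cite[Theorem~6.3]{Glueck} under the assumption that the
bidual wedge $X''_+$ is pointed. We now treat arbitrary spaces.

Call a sequence $(x_n)$ in $X_+$ a \emph{defect sequence} if $\norm{x_n} = 1$ for
all $n$ and there are $y_n \ge x_n$ with $\norm{y_n} \to 0$. By the definition of
normality, $X_+$ is normal if and only if there is no defect sequence.

\begin{theorem}
\label{thm:dini}
Let $X$ be an ordered Banach space.
\begin{enumerate}[label=\upshape(\alph*)]
\item
Every weakly convergent increasing net in $X$ is norm convergent if and only if
$X_+$ is normal. The same is true if one considers only norm bounded nets.
\item
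Every weakly convergent increasing sequence in $X$ is norm convergent if and only if
every defect sequence has a subsequence equivalent to the unit vector basis of
$\ell^1$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:defect}
Every defect sequence has a subsequence $(x_n)$ for which there are $\delta > 0$ and
$u \in X_+$ such that $0 \le x_n \le 3^{-n}u$ and $\norm{x_n - x_m} \ge \delta$
whenever $n \ne m$.
\end{lemma}

\begin{proof}
A norm limit $x$ of a subsequence would satisfy $\norm{x} = 1$ and $0 \le x \le 0$.
So there is no Cauchy subsequence, and hence there is a $\delta$-separated one for
some $\delta > 0$. Thin it out such that the dominating vectors satisfy
$\norm{y_n} \le 6^{-n}$, and put $u := \sum_n 3^n y_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
(a) Sufficiency of normality was recalled above. Let $X_+$ be non-normal and take
$(x_n)$, $\delta$ and $u$ from the lemma. Let $F \subseteq X'$ be finite, with
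$\modulus{F}$ elements. By the Bolzano--Weierstrass theorem there are distinct
$n,m > \modulus{F}$ with $\modulus{f(x_n - x_m)} \le 3^{-\modulus{F}}$ for all
$f \in F$. Set $d_F := x_n - x_m + 2 \cdot 3^{-\modulus{F}}u$. Then
\[
  3^{-\modulus{F}} u \le d_F \le 3^{1-\modulus{F}} u ,
\]
so $d_G \le d_F$ whenever $F \subsetneq G$. Thus $(-d_F)$ is a norm bounded
increasing net, indexed by the finite subsets of $X'$. It converges weakly to $0$,
while $\liminf_F \norm{d_F} \ge \delta$.

(b) Assume that some defect sequence has no subsequence equivalent to the
$\ell^1$-basis. By Rosenthal's $\ell^1$-theorem \cite{Rosenthal74} it then has a
weakly Cauchy subsequence. Apply the lemma to this subsequence and set
$d_n := x_n - x_{n+1} + 2 \cdot 3^{-n}u$. Then $3^{-n}u \le d_n \le 3^{1-n}u$. So
$(-d_n)$ is increasing and weakly null, while $\liminf_n \norm{d_n} \ge \delta$.

Conversely, let $(s_n)$ be increasing and converge to $s$ weakly but not in norm.
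The vectors $d_n := s - s_n$ are positive and decrease. After passing to a
subsequence, $\inf_n \norm{d_n} > 0$. By Mazur's theorem there are convex
combinations $c_k$ of the $d_n$ with $\norm{c_k} \to 0$. Each $c_k$ dominates $d_n$
for all large $n$, so there are $n_1 < n_2 < \dots$ with $d_{n_k} \le c_k$. Hence
$(d_{n_k}/\norm{d_{n_k}})$ is a defect sequence. It is weakly null, so no
subsequence of it is equivalent to the $\ell^1$-basis.
\end{proof}

The criterion in~(b) does not involve monotone sequences, which makes it easy to
test.

\begin{examples}
\begin{enumerate}[label=(\alph*)]
\item
If $X$ contains no copy of $\ell^1$, then Dini's theorem holds for sequences if and
only if $X_+$ is normal.

\item
If $X''_+$ is pointed, all defect sequences are weakly null
\cite[Proposition~5.2]{Glueck}. So Theorem~\ref{thm:dini}(b) contains
\cite[Theorem~6.3]{Glueck}.

\item
For any non-normal cone in $\ell^1$, such as the one in
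\cite[Example~6.1]{Glueck}, Dini's theorem holds for sequences by the Schur
property. By Theorem~\ref{thm:dini}(a) it fails for norm bounded nets.

\item
For $W^{1,1}(-1,1)$ with the pointwise order, the bidual wedge is not pointed
\cite[Examples~5.3(d)]{Glueck}. The functions
$t \mapsto \frac1n(1 + \sin(n\pi t))$ lie between $0$ and $\frac2n \one$. Their
derivatives have $L^1$-norm $4$ and are weakly null by the Riemann--Lebesgue lemma.
After normalization they form a weakly null defect sequence, so Dini's theorem fails
for sequences in this space.
\end{enumerate}
\end{examples}

\appendix

\section{Splitting without copies of $\ell^\infty$}
\label{app:construction}

Here we construct the space in Example~\ref{exa:no-copy}. The construction is a
linear version of the scheme that Haydon \cite{Haydon} used for Boolean algebras:
one adds sums of subseries one at a time, while keeping certain other sums out.

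Call a sequence $y = (y_n)$ in $\ell^\infty$ \emph{admissible} if
$C(y) := \sup_k \sum_n \modulus{y_n(k)} < \infty$. For $A \subseteq \bbN$ let
$y_A \in \ell^\infty$ be the pointwise sum $\sum_{n \in A} y_n$. Fix an almost
disjoint family $\calA$ as in~\ref{F:ad}.

\begin{lemma}
\label{lem:step}
Let $Y \subseteq \ell^\infty$ be a closed subspace of density character less than
$\cont$, and let $y$ be admissible.
\begin{enumerate}[label=\upshape(\alph*)]
\item
If $\inf_n \norm{y_n} > 0$, then $y_A \notin Y$ for some $A \subseteq \bbN$.
\item
If $y_n \in Y$ for all $n$ and $G \subseteq \ell^\infty$ has fewer than $\cont$
elements, there is an infinite set $A$ with $\dist(b, Y + \bbR y_A) = \dist(b,Y)$
for all $b \in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\delta > 0$ and $k_i \in \bbN$ with $\modulus{y_i(k_i)} \ge 2\delta$ for
all $i$. By~\ref{F:rosenthal} there is an infinite set $N$ with
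$\sum_{j \in N \setminus \{i\}} \modulus{y_j(k_i)} \le \delta$ for all $i \in N$.
The $\cont$ vectors $y_A$ with $A \subseteq N$ have mutual distance at least
$\delta$, so they cannot all lie in $Y$.

(b) Fix $b \in G$ and $L \in \bbN$, and put $d := \dist(b,Y)$. Suppose that distinct
sets $A_1, \dots, A_r \in \calA$ satisfy
\[
  \norm{b - x_i - \lambda_i y_{A_i}} \le d - \tfrac1L
  \qquad \text{for some } x_i \in Y \text{ and } \modulus{\lambda_i} \le L .
\]
Remove finitely many points from each $A_i$ to make these sets disjoint, and absorb
the corresponding terms into $x_i$. Then
$\norm{\sum_i \lambda_i y_{A_i}} \le L\,C(y)$. Averaging over $i$ gives
$d \le d - \frac1L + L\,C(y)/r$, so $r \le L^2 C(y)$. Letting $L$ vary, we see that
$\dist(b, Y + \bbR y_A) < d$ for at most countably many $A \in \calA$. So the
elements of $G$ together exclude fewer than $\cont$ members of $\calA$.
\end{proof}

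\begin{proof}[Proof of Example~\ref{exa:no-copy}]
\emph{Step~1:} We construct $X$.

List the admissible sequences as $(y^\xi)_{\xi < \cont}$ such that each one occurs
$\cont$ times. We define increasing closed subspaces $Y_\xi$ of density character at
most $\max\{\modulus{\xi}, \aleph_0\}$, and vectors $b_\xi$. Let $Y_0 := c$, and at
limit ordinals take the closure of the union of the preceding spaces.

Suppose that $Y_\xi$ is defined. If $\inf_n \lVert y^\xi_n \rVert > 0$, use
Lemma~\ref{lem:step}(a) to choose a vector $b_\xi \notin Y_\xi$ of the form
$y^\xi_A$; otherwise put $b_\xi := 0$. If all $y^\xi_n$ lie in $Y_\xi$, let $A'$ be
the set given by Lemma~\ref{lem:step}(b) for $G = \{b_\eta \mid \eta \le \xi\}$ and
put $Y_{\xi+1} := Y_\xi + \bbR y^\xi_{A'}$; otherwise put $Y_{\xi+1} := Y_\xi$.

Let $X := \bigcup_{\xi < \cont} Y_\xi$. Since $\cont$ has uncountable cofinality,
every countable subset of $X$ lies in some $Y_\xi$. In particular, $X$ is closed. By
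induction, $\dist(b_\xi,X) = \dist(b_\xi,Y_\xi)$ for all $\xi$. As each admissible
sequence occurs at arbitrarily large indices, we obtain:
\begin{enumerate}[label=(\arabic*)]
\item For every admissible $y$ with terms in $X$ there is an infinite set $A$ with
$y_A \in X$.
\item For every admissible $y$ with $\inf_n \norm{y_n} > 0$ there is a set $A$ with
$y_A \notin X$.
\end{enumerate}

\smallskip
\emph{Step~2:} We check the order properties.

The pointwise cone is clearly normal. If $z_n \in X_+$ and
$\sum_{n \in \bbN} z_n \preceq v$, then $(z_n)$ is admissible. By~(1), applied to
$(z_{2n})$, there is an infinite set $A$ of even numbers with $w := z_A \in X$.
Then~\eqref{eq:split} holds with $B$ the set of odd numbers. So $X$ has the
splitting property.

Suppose that $X$ had the monotone interpolation property. Apply
Lemma~\ref{lem:subseries} to the unit vectors $e_n$, to $u = \one$ and to the
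coordinate functionals. This gives an infinite set $M$ with $\one_A \in X$ for all
$A \subseteq M$, which contradicts~(2) for $(e_n)_{n \in M}$. Hence $X$ fails the
monotone interpolation property, and thus also the Levi property.

\smallskip
\emph{Step~3:} We show that there is no isomorphic embedding
$J \colon \ell^\infty \to X$.

For such a $J$, the sequence $y_n := Je_n$ satisfies $C(y) \le \norm{J}$ and
$\inf_n \norm{y_n} > 0$. For each $k \in \bbN$, the formula
$\nu_k(A) := (J\one_A)(k) - y_A(k)$ defines a bounded finitely additive measure on
the subsets of $\bbN$ that vanishes on finite sets. The same is true of its
variation $\modulus{\nu_k}$, which is therefore non-zero on at most countably many
members of $\calA$. So there is $M \in \calA$ with $\modulus{\nu_k}(M) = 0$ for all
$k$. Then $y_A = J\one_A \in X$ for all $A \subseteq M$, which contradicts~(2) for
$(y_n)_{n \in M}$.
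\end{proof}

\end{document}
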